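# Minimizing Total Completion Time with Explorable Uncertainty: Below 2 Deterministically, and the Optimal Asymptotic Randomized Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider scheduling with optional tests of arbitrary lengths to minimize total completion time. The best known competitive ratios on one machine are 2.3166 (deterministic) and 2.1523 (randomized). We give a deterministic $1.998$-competitive algorithm and a randomized $\sqrt3$-competitive algorithm. Both also improve the known bounds for unit tests with arbitrary upper limits. We then determine the optimal asymptotic ratio of randomized algorithms. It equals $1/(2a-a^2)\approx1.6304$, where $16a^3+3a=2$. The $\sqrt3$ bound extends to weighted jobs and yields a ratio below $2.2321$ on any number of identical machines.

## 1 Introduction

### 1.1 Background and motivation

In *Scheduling with Uncertain Processing time* (SUP), each of $n$ jobs has a known testing time $t_j>0$, a known upper limit $u_j>0$, and a hidden processing time $p_j\in[0,u_j]$. The machine can execute job $j$ untested in time $u_j$. It can also spend time $t_j$ on a test, which reveals $p_j$, and execute the job at any later moment in time $p_j$. The cost is the sum of completion times. It is compared with the cost $\mathrm{OPT}$ of an optimal schedule that knows every $p_j$.

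The model, due to Dürr et al. [6], describes preparatory work of uncertain benefit, such as compressing a file before sending it. A test may shorten a job and shows where the job belongs in the schedule, but it delays every unfinished job.

An algorithm $A$ is *$R$-competitive* if $\mathbb E[\mathrm{cost}(A)]\le R\cdot\mathrm{OPT}$ on every instance, where the instance is fixed before any random choice. It is *asymptotically $R$-competitive* if, for some constant $K$,
$$\mathbb E[\mathrm{cost}(A)]\le R\cdot\mathrm{OPT}+K\,t_{\max},\qquad t_{\max}=\max_j t_j .$$
For bounded testing times this is the usual additive constant.

### 1.2 Previous works

**Single machine.** For unit tests, Dürr et al. [6] obtained ratios of 2 (deterministic) and 1.7453 (randomized), with lower bounds of 1.8546 and 1.6257. They left open whether a deterministic algorithm can beat 2. For unit tests and a *common* upper limit, Rozhoň [13] determined the optimal asymptotic ratios. Their largest values are $1.8667\ldots$ and $1.6257\ldots$.

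For arbitrary tests, Albers and Eckl [1] proved ratios of 4 and 3.3794. Krekelberg, Liu, Liu, Wong and Zhang [10] reduced them to 2.316513 and 2.152271 by amortizing within pairs of jobs, and asked whether more amortization gives better bounds. Buld and Schulz [3] extended these two ratios to weighted jobs.

**Multiple machines.** Building on Gong et al. [8], the papers [3, 10] give ratios of 2.7763 (deterministic) and 2.5110 (randomized) for any number of identical machines.

**Other settings.** When every job must be tested, analyses that go beyond single pairs were given by Dogeas et al. [5] and Buld [2]. Levi et al. [11] studied a stochastic model.

### 1.3 Our contributions

Let $a=0.37818\ldots$ be the real root of $16a^3+3a=2$, and put
$$R^*=\frac1{2a-a^2}=1.63039\ldots$$
All bounds in the table are for arbitrary testing times and upper limits.

| Setting | Previous upper bound | New upper bound | Lower bound |
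|---|---|---|---|
| Deterministic | 2.3166 [10] | **1.998** (Thm. 4) | 1.8667 [13] |
| Randomized | 2.1523 [10] | $\mathbf{\sqrt3}$ (Thm. 6) | $\mathbf{R^*}$ (Thm. 9) |
| Randomized, asymptotic | 2.1523 [10] | $\mathbf{R^*+\varepsilon}$ (Thm. 8) | $\mathbf{R^*}$ (Thm. 9) |
| Randomized, weighted, $m$ machines | 2.5110 [3] | **2.2321** (Thm. 10) | |

The asymptotic randomized ratio is thus settled, and it is strictly larger than the value for unit tests and a common upper limit. The deterministic bound shows that 2 is not a barrier. We do not determine the optimal deterministic ratio, nor the optimal randomized ratio without an additive term.

**Organization of the paper.** Section 2 fixes notation and explains the limit of pairwise analysis. Sections 3 and 4 treat deterministic and randomized algorithms on one machine. Section 5 adds weights and machines, and Section 6 concludes.

## 2 Preliminaries

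A *task* is a test, an execution after a test, or an untested execution. Tasks are not interrupted. Write $y^+=\max\{y,0\}$ and $p_j^*=\min\{u_j,t_j+p_j\}$. The optimum processes jobs in non-decreasing order of $p_j^*$, so
$$\mathrm{OPT}=\sum_jp_j^*+\sum_{j<k}\min\{p_j^*,p_k^*\}.\tag{1}$$

### 2.1 Review of the pairwise framework

Let $p_j^A$ be the time that algorithm $A$ spends on job $j$. Let $c(k,j)$ be the time it spends on $k$ before $j$ completes. Then
$$\mathrm{cost}(A)=\sum_jp_j^A+\sum_{j<k}\bigl(c(j,k)+c(k,j)\bigr).\tag{2}$$
The analysis in [10] compares (2) with (1) term by term.

### 2.2 Our observations

A termwise comparison cannot prove a deterministic ratio below 2. Take two jobs with $t=1$ and $u=2$. If the algorithm begins with an untested execution, set both processing times to 0. Otherwise let its first test reveal 2. Give the other job processing time 2 if it is tested next, and 0 if not. In each case the pair term of (2) is at least twice that of (1).

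We therefore amortize across pairs. Assign to each job a vector $v_j$ in an inner product space. Add $\langle v_j,v_k\rangle$ to each pair term of (2) and $\frac12\|v_j\|^2$ to each single term. The total added is $\frac12\|\sum_jv_j\|^2\ge0$, yet pairs with a negative inner product become cheaper. Inner products have been used for completion times in other contexts, for example in [4].

## 3 Deterministic algorithm on a single machine

Throughout this section $R=1.998$.

### 3.1 The algorithm QUOTA

Job $j$ is tested if and only if $u_j\ge1.82\,t_j$. Tests are performed in non-decreasing order of length. A job is *known* if it will not be tested or has already been tested. Before a test of length $s$, each known job $j$ contributes a *share* $\rho_j(s)\in[0,1]$ to the number of jobs that should be kept waiting. The algorithm meets this quota with the longest jobs it has.

We give each job a *size* $d_j$, which is at least its execution time, and a lower bound $x_j\le p_j^*$.

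**Tested jobs.** Let $d_j=p_j$ if $p_j\le0.82\,t_j$, and $d_j=\max\{p_j,1.82\,t_j\}$ otherwise. Put $z_j=d_j/t_j$. The table defines $\rho_j(s)$ for $t_j\le s<d_j$, and we set $\rho_j(s)=0$ for $s\ge d_j$. The last column is used only in the analysis.

| Type | Condition | $x_j$ | $\rho_j(s)$ | $\varphi_j\in\mathbb R^2$ |
|---|---|---|---|---|
| short | $z_j\le0.82$ | $t_j+d_j$ | $0$ | $(z_j-0.998,\ 0)$ |
| medium | $1.82\le z_j\le2.36$ | $d_j$ | $0.6\,t_j/s$ | $(0.4z_j-0.396,\ 1.68z_j-3.38)$ |
| long | $z_j>2.36$ | $d_j$ | $\min\{1,\ d_j/(2.36s)\}$ | $(0.018,\ 0.59)$ |

**Untested jobs.** Let $d_j=u_j$, $x_j=u_j/1.82$ and $\rho_j(s)=\rho(s/u_j)$, where
$$\rho(s)=\begin{cases}\min\{1,\,0.172/s\}&s\le1/3,\\ (1-Rs)/(1-s)&1/3<s<1/R,\\ 0&s\ge1/R.\end{cases}$$
The polynomial $Rs^2-1.172s+0.172$ has negative discriminant, so $(1-Rs)/(1-s)\le0.172/s$ for $0<s<1$. Hence
$$s\rho(s)\le\min\{s,0.172\}\qquad\text{and}\qquad(1-s)\rho(s)\ge1-Rs.\tag{3}$$
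Every share is non-increasing in $s$ and vanishes for $s\ge d_j$.

Let $Q$ be the set of known unfinished jobs. Before a test of length $s$, define
$$\Delta(y)=|\{j\in Q:d_j>y\}|-\sum_{j\text{ known},\ d_j>y}\rho_j(s).$$
The sum includes finished jobs. The *quota condition* is
$$\Delta(y)\ge-0.43\ \text{ for }0\le y<2.14s,\qquad\Delta(y)\ge0\ \text{ for }y\ge2.14s.\tag{4}$$

**Algorithm QUOTA.**

1. Put all jobs with $u_j<1.82\,t_j$ into $Q$.
2. For each other job $k$, in non-decreasing order of $t_k$:
   - While $Q\neq\emptyset$ and removing a job of smallest size preserves (4) for $s=t_k$, remove and execute that job.
   - Test $k$ and add it to $Q$.
3. Execute the jobs of $Q$ in non-decreasing order of size.

Condition (4) holds at the start of each round. Indeed, a newly known job enters $Q$ and has share at most 1, and increasing $s$ only weakens the condition.

### 3.2 Amortization

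We may assume that executing $j$ takes exactly $d_j$ time, since this only increases the cost. Two untested jobs contribute $\min\{u_j,u_k\}$ to (2).

Now let $j$ be known when $k$ is tested. If $j$ is already finished, the pair contributes $p_j^A$. Otherwise the smaller of the two is executed first, and the pair contributes $p_j^A+t_k-(d_j-d_k)^+$. With $Q$ taken at the start of the test of $k$, define
$$D(j,k)=p_j^A+\rho_j(t_k)\bigl(t_k-(d_j-d_k)^+\bigr),$$
$$E_k=\sum_{j\text{ known}}\bigl(\mathbf 1[j\in Q]-\rho_j(t_k)\bigr)\bigl(t_k-(d_j-d_k)^+\bigr).$$
Set $E_k=0$ for untested $k$, and $D(j,k)=\min\{u_j,u_k\}$ for two untested jobs. Then
$$\mathrm{cost}(\mathrm{QUOTA})=\sum_k(p_k^A+E_k)+\sum_{\text{pairs}}D(j,k).\tag{5}$$

We use the following vectors in $L^2([0,\infty);\mathbb R^2)$:
$$v_j=\varphi_j\mathbf 1_{[0,t_j]}\ \text{ for tested }j,\qquad v_j=(0,-0.75)\,\mathbf 1_{[0,\,0.172u_j]}\ \text{ for untested }j.$$
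Let $\varphi^-=(0.332,-0.3224)$ and $\varphi^+=(0.548,0.5848)$ be the medium vectors at $z=1.82$ and $z=2.36$. Let $\varphi^L$ be the long vector. Direct calculation gives
$$\begin{aligned}\varphi^-\!\cdot\varphi^-&<0.2142,&\varphi^-\!\cdot\varphi^+&<0,&\varphi^+\!\cdot\varphi^+&<0.643,\\ \varphi^L\!\cdot\varphi^-&<-0.184,&\varphi^L\!\cdot\varphi^+&<0.355,&\varphi^L\!\cdot\varphi^L&<0.349.\end{aligned}\tag{6}$$

**Lemma 1.** *Every job $k$ satisfies $p_k^A+E_k+\frac12\|v_k\|^2\le Rx_k$.*

*Proof.* If $k$ is untested, then $\|v_k\|^2=0.09675u_k$ and $Rx_k>1.0978u_k$, which suffices.

Otherwise scale so that $t_k=1$, and write $z=d_k$. A smallest job of size $d\le1$ can always be removed from $Q$: all jobs of size at most $d$ have share 0, so after the removal $\Delta(y)\ge\Delta(d)\ge-0.43$ for $y<d$. Hence $\Delta$ is constant on $[0,1]$ when the test starts, and
$$E_k=\Delta(0)-\int_z^\infty\Delta(y)\,dy=\min\{z,1\}\Delta(0)-\int_{\max\{z,1\}}^\infty\Delta(y)\,dy.$$

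If $\Delta(0)\le0.57$, then (4) gives
$$E_k\le0.57\min\{z,1\}+0.43\,(2.14-\max\{z,1\})^+.$$

If $\Delta(0)>0.57$, then $Q$ is nonempty. Let $d$ be its smallest size, so that $\Delta$ is non-decreasing on $[0,d)$. Removing a job of size $d$ would violate (4) at some $y<d$. Since $\Delta(y)-1>-0.43$, we must have $y\ge2.14$ and $\Delta(0)\le\Delta(y)<1$. In particular $\Delta\ge\Delta(0)$ on $[0,2.14]$, and
$$E_k\le\Delta(0)\bigl(\min\{z,1\}-(2.14-\max\{z,1\})^+\bigr).$$

It remains to compare $E_k$ with $B(z)=Rx_k-(1+z)-\frac12|\varphi_k|^2$.

For a short job, $E_k\le0.57z+0.4902$, while $B(z)\ge0.998z+0.499$.

For the other types, $E_k\le\max\{0.7076,\ 1-(2.14-z)^+\}$. On the medium range $B$ is concave, with $B(1.82)>0.709$, $B(2.14)>1$ and $B(2.36)>1$. The bound on $E_k$ is convex on each of $[1.82,2.14]$ and $[2.14,2.36]$, so these three values suffice. For a long job, $B(z)>1$. ∎

**Lemma 2.** *If $j$ is tested before $k$, then $D(j,k)+\langle v_j,v_k\rangle\le R\min\{x_j,x_k\}$.*

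*Proof.* Scale so that $t_j=1$. Write $s=t_k\ge1$, $z=z_j$, $z'=z_k$, and $S=R\min\{x_j,x_k\}-D(j,k)$. We must show that $S\ge\varphi_j\cdot\varphi_k$.

If $j$ is short, then $S\ge R-1-z=0.998-z$. This suffices because the first coordinate of $\varphi_k$ is at least $-1$.

Otherwise put $b=0.6$ if $j$ is medium and $b=z/2.36$ if $j$ is long. Thus $\rho_j(s)=\min\{1,b/s\}$ for $s<z$. Since $s\rho_j(s)\le b$,
$$x_k\ge z\quad\Longrightarrow\quad S\ge0.998z-1-b>0.\tag{7}$$

**Case 1: $k$ is short.** Let $\xi\in(0,0.548]$ be the first coordinate of $\varphi_j$. Then $\varphi_j\cdot\varphi_k=\xi(z'-0.998)<0$, so by (7) we may assume $x_k=s(1+z')<z$. In that case
$$S=S_0+(R-\rho_j(s))sz'\ge S_0+\xi z',\qquad S_0=Rs-1-z+\rho_j(s)(z-s).$$
It is enough to prove $S_0\ge-0.998\xi$.

If $j$ is medium, then $S_0=Rs+0.6z/s-1.6-z$, which increases for $s\ge1$. Hence $S_0\ge0.398-0.4z=0.002-\xi\ge-0.998\xi$.

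If $j$ is long and $s\le b$, then $S_0=0.998s-1\ge-0.002$. If $j$ is long and $s>b$, then AM–GM and $b\ge1$ give
$$S_0=Rs+bz/s-1-z-b\ge b\bigl(2\sqrt{2.36R}-3.36\bigr)-1>-0.0171.$$
Both values exceed $-0.998\cdot0.018$.

**Case 2: $k$ is medium or long.** If $x_k=sz'<z$, then
$$S=Rsz'-1-z+\rho_j(s)(z-s-sz').$$
The derivative in $s$ is $0.998z'-1>0$ for $s<b$. For $s>b$ it is $Rz'-bz/s^2\ge Rz'-2.36>0$. Evaluating at $s=1$, and using (7) when $x_k\ge z$, we obtain
$$S\ge\begin{cases}0.998\min\{z,z'\}-1.6-0.4(z-z')^+&j\text{ medium},\\ 0.998\min\{z',2.36\}-2&j\text{ long}.\end{cases}$$

By (6) and linearity, every medium or long job $i$ satisfies
$$\varphi^L\cdot\varphi_i\le0.998\min\{z_i,2.36\}-2.$$
This settles all pairs that contain a long job.

If both jobs are medium, the bound on $S$ minus $\varphi_j\cdot\varphi_k$ is concave in each of $z$ and $z'$ separately. So it suffices to check the corners
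$$(z,z')=(1.82,1.82),\ (1.82,2.36),\ (2.36,1.82),\ (2.36,2.36).$$
There the bound on $S$ equals $0.21636$, $0.21636$, $0.00036$ and $0.75528$. Each value exceeds the corresponding product in (6). ∎

**Lemma 3.** *If $j$ is untested and $k\ne j$, then $D(j,k)+\langle v_j,v_k\rangle\le R\min\{x_j,x_k\}$.*

*Proof.* If $k$ is also untested, the left side is $1.09675\min\{u_j,u_k\}$, and $R/1.82>1.0978$.

Otherwise scale so that $u_j=1$. Write $s=t_k$, $d=d_k$, $\rho=\rho(s)$ and $\mu=\min\{s,0.172\}$. Let $h\ge-0.3224$ be the second coordinate of $\varphi_k$. Then
$$D(j,k)=1+\rho\,(s-(1-d)^+)\le1-\rho\,(1-s-d),$$
$$\langle v_j,v_k\rangle=-0.75\mu h\le0.2418\mu<0.0416.$$

**Case 1: $k$ is short.** Here $h=0$. If $\rho>0$, then $s+d\le1.82/R<1$. Thus $D(j,k)\le1\le Rx_j$ in any case. By (3), also $D(j,k)\le Rs+\rho d\le Rx_k$.

**Case 2: $k$ is not short and $x_k<x_j$.** Then $1.82s\le d<1/1.82$, so $s<1/3$ and
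$$Rx_k-D(j,k)\ge3.636s-1+\rho\,(1-2.82s).$$
For $s\le0.172$ the right side is $0.816s\ge0.2418\mu$. For larger $s$ it is $3.636s+0.172/s-1.48504$, which exceeds $0.09$ by AM–GM.

**Case 3: $k$ is not short and $x_k\ge x_j$.** We show that the left side is at most $1.0978$.

If $k$ is long, (3) bounds it by $1+\mu-0.4425\mu<1.096$.

If $k$ is medium, it is at most
$$1+\rho\,(s+sz_k-1)-0.75\mu\,(1.68z_k-3.38).$$
This decreases in $z_k$ because $\rho s\le\mu$. So it is at most $1.0416+\rho\,(2.82s-1)$. The last term can be positive only for $1/3<s<1/R$. There it is at most $0.056$, because
$$0.056(1-s)-(1-Rs)(2.82s-1)=5.63436s^2-4.874s+1.056$$
has negative discriminant. ∎

**Theorem 4.** *QUOTA is $1.998$-competitive.*

*Proof.* Sum Lemmas 1–3 over all jobs and pairs. By (5), (1) and $x_j\le p_j^*$,
$$\mathrm{cost}(\mathrm{QUOTA})+\tfrac12\Bigl\|\sum_jv_j\Bigr\|^2\le R\cdot\mathrm{OPT}.\qquad∎$$

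## 4 Randomized algorithms on a single machine

### 4.1 A $\sqrt3$-competitive algorithm

We keep the priority queue of [1, 10] but randomize the position of each test. Let $\gamma=(\sqrt3-1)/2$, so that $1+2\gamma=\sqrt3$ and $\gamma+\gamma^2/2=\sqrt3/4$.

**Algorithm UNIFORM.**

1. Independently for each job $j$, draw $\ell_j$ uniformly from $[0,t_j/\gamma]$.
2. If $\ell_j\ge u_j$, insert the untested execution of $j$ with key $u_j$. Otherwise insert its test with key $\ell_j$.
3. Repeatedly perform the task of smallest key, breaking ties in favour of the smaller job index. After testing $j$, insert its execution with key $F_j=\min\{u_j,\max\{\ell_j,\frac54p_j\}\}$.

Tasks are performed in non-decreasing order of key. The formula for $F_j$ gives the key of the last task of $j$ whether or not $j$ is tested. Let $w_j(r)$ be the total length of the tasks of $j$ with key at most $r$, and put
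$$A_j(r)=\mathbb E\bigl[w_j(r)+r\mathbf 1[F_j>r]\bigr],\qquad H_j(r)=\mathbb E\min\{F_j,r\}.$$

**Lemma 5.** *For all $r\ge0$, we have $A_j(r)\le(1+\gamma)H_j(r)$ and $A_j(r)+\gamma H_j(r)\le\sqrt3\,p_j^*$.*

*Proof.* Drop the index, scale so that $t=1$, and put $b=\frac54p$. For $r\ge u$ we have $A(r)\le A(u-)$ and $H(r)=H(u)$, so we may assume $r<u$. The first inequality implies $A+\gamma H\le\sqrt3H\le\sqrt3u$. For the second it therefore suffices to prove the bound $\sqrt3(1+p)$.

If $r<b$, then $A=\min\{1,\gamma r\}+r$ and $H=r$. Both claims follow, using $\frac54(1+\gamma)<\sqrt3$.

If $r\ge b\ge1/\gamma$, then $A=1+p$ and $H=b$. Thus $A\le\gamma b+b$ and $A+\gamma H=1+(1+\frac54\gamma)p\le\sqrt3(1+p)$.

Finally let $r\ge b$ and $b<1/\gamma$. Both functions are constant for $r\ge1/\gamma$, so assume $r\le1/\gamma$. Then
$$A=\gamma r(1+p)+r(1-\gamma r),\qquad H=r-\tfrac\gamma2(r^2-b^2).$$
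Consequently,
$$(1+\gamma)H-A=\gamma\Bigl(\tfrac{1-\gamma}2r^2+\tfrac{1+\gamma}2b^2-pr\Bigr)\ge\gamma r\bigl(b\sqrt{1-\gamma^2}-p\bigr)\ge0,$$
$$A+\gamma H=\sqrt3\Bigl(r-\tfrac{r^2}4\Bigr)+\gamma rp+\tfrac{\gamma^2b^2}2\le\sqrt3+p+\tfrac{\gamma b}2\le\sqrt3(1+p).\qquad∎$$

**Theorem 6.** *UNIFORM is $\sqrt3$-competitive. More precisely, for all $j\ne k$,*
$$\mathbb E[p_j^A]\le(1+\gamma)p_j^*,\qquad\mathbb E[c(j,k)+c(k,j)]\le\sqrt3\min\{p_j^*,p_k^*\}.$$

*Proof.* We have $\mathbb E[p_j^A]=A_j(u_j)$. Lemma 5 gives $(1+\frac\gamma{1+\gamma})A_j(u_j)\le\sqrt3p_j^*$, which is the first claim.

The first inequality of Lemma 5 can be rewritten as
$$\mathbb E\,w_k(r)\le\mathbb E\bigl[F_k\mathbf 1[F_k\le r]+\gamma\min\{F_k,r\}\bigr].$$
If $j<k$, then $c(j,k)=w_j(F_k)$ and $c(k,j)=w_k(F_j-)$. By independence and the left limit of the last display,
$$\begin{aligned}\mathbb E[c(j,k)+c(k,j)]&\le\mathbb E\bigl[w_j(F_k)+F_k\mathbf 1[F_k<F_j]+\gamma\min\{F_j,F_k\}\bigr]\\&=\mathbb E\bigl[(A_j+\gamma H_j)(F_k)\bigr]\le\sqrt3p_j^*.\end{aligned}$$
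If $j>k$, the same computation gives $\mathbb E[(A_j+\gamma H_j)(F_k-)]\le\sqrt3p_j^*$. So the bound holds for either job of the pair. Now compare (2) with (1). ∎

### 4.2 An asymptotically optimal algorithm

A *level schedule* assigns each job a level $\sigma_j\in(0,u_j]$ and performs tasks in non-decreasing order of key, subject to these rules:

- The first task of $j$ has key $\sigma_j$. It may be an untested execution only if $\sigma_j=u_j$.
- A tested job with $p_j\le\sigma_j$ is executed directly after its test.
- The execution of any other tested job has key $p_j$.

Define
$$\kappa_j=\max\{\sigma_j,p_j\},\qquad e_j=t_j-(\sigma_j-p_j)^+,\qquad W(r)=\frac r2+\sum_k\min\{\kappa_k,r\}.$$
A level at which $e_j$ has mean zero is Weitzman's reservation value [15]. Accounting with $\kappa_j$ follows the treatment of Pandora's box in [9].

Let $N_j$ be the number of unfinished jobs when the test of $j$ starts, with $N_j=0$ if $j$ is untested. Jobs finish in non-decreasing order of $\kappa_j$. Each job counted by $N_j$ has $\kappa_k\ge\sigma_j$, so
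$$N_j\le W(\sigma_j)/\sigma_j.\tag{8}$$

The constant $R^*$ comes from the function
$$f(r)=\begin{cases}1&0\le r\le a,\\ a^2/r^2&a\le r\le\frac12,\\ 4a^2&\frac12\le r<1,\end{cases}\qquad\text{for which}\qquad\int_0^1f^2=\frac{4a+16a^4}3=2a-a^2=\frac1{R^*}.$$
On these three intervals, $g(y)=\int_0^yf$ equals $y$, $2a-a^2/y$ and $2a-4a^2(1-y)$, respectively. Hence
$$g(1)=2a,\qquad 2a-a^2/y\le g(y)\le y\quad(0<y\le1).\tag{9}$$
Put $\lambda=a^2R^*=0.233\ldots$.

**Lemma 7.** *Every level schedule has cost at most*
$$R^*\cdot\mathrm{OPT}+\sum_je_j\Bigl(N_j-\frac{\lambda W(\sigma_j)}{t_j}\Bigr).\tag{10}$$

*Proof.* Each task costs its length times the number of unfinished jobs. Let $N_j'$ be that number when the execution of $j$ starts. Under each of the three rules, the tasks of $j$ cost $\kappa_jN_j'+e_jN_j$ in total. Thus
$$\mathrm{cost}=C+\sum_je_jN_j,\qquad C=\tfrac12\sum_j\kappa_j+\tfrac12\sum_{j,k}\min\{\kappa_j,\kappa_k\}.\tag{11}$$

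Let $y_j=\min\{1,(t_j+p_j)/\sigma_j\}$ and $\delta_j=g(y_j)-1/R^*$. Since $\sigma_j,p_j\le u_j$, we have $p_j^*\ge\kappa_jy_j$. If $y_j<1$, then $1/y_j\le(\sigma_j-p_j)/t_j$. So, whether or not $y_j=1$, (9) gives
$$\delta_j\ge a^2e_j/t_j.$$

Consider the functions $v_j(s,r)=\mathbf 1[s<\kappa_j]\,(\mathbf 1[r<y_j]-f(r))$ in $L^2([0,\infty)\times[0,1))$. Expanding their inner product gives
$$\min\{p_j^*,p_k^*\}\ge\min\{\kappa_j,\kappa_k\}\min\{y_j,y_k\}=\langle v_j,v_k\rangle+\min\{\kappa_j,\kappa_k\}\Bigl(\frac1{R^*}+\delta_j+\delta_k\Bigr).$$
Also $p_j^*\ge\kappa_jg(y_j)=\kappa_j(1/R^*+\delta_j)$. By (1), $\mathrm{OPT}=\frac12\sum_jp_j^*+\frac12\sum_{j,k}\min\{p_j^*,p_k^*\}$. Dropping the term $\frac12\|\sum_jv_j\|^2$, we obtain
$$\mathrm{OPT}\ge\frac C{R^*}+\sum_j\delta_jW(\kappa_j)\ge\frac C{R^*}+a^2\sum_j\frac{e_jW(\sigma_j)}{t_j}.$$
The last step uses that $\kappa_j>\sigma_j$ only when $e_j=t_j>0$. Substituting into (11) proves the lemma. ∎

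We make the sum in (10) small by learning the levels. Sampling a threshold after a random shuffle is the method of Rozhoň [13] for identical tests and upper limits. We apply it to many classes at once and sample each class at its own scale.

**Algorithm LEARN$(\varepsilon)$.** Let $0<\varepsilon\le1$ and $M=\lceil\varepsilon^{-2}\rceil$.

1. Round every $t_j$ and $u_j$ up to an integer power of $1+\varepsilon$. Jobs with $u_j\le t_j$ are executed untested at level $u_j$.
2. Partition the other jobs into classes by the pair $(t,\bar u)=(t_j,\min\{u_j,5t_j\})$, and order each class $G$ uniformly at random. Its first $\min\{M,|G|\}$ jobs form the *sample* and are tested at level $t$. The rest form the *batch*.
3. If the batch is nonempty, then once the sample has been tested, let $\sigma_G$ be the largest $\sigma\in[t,\bar u]$ with $\frac1M\sum_{i\in\text{sample}}(\sigma-p_i)^+\le t$. All batch jobs receive level $\sigma_G$.
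4. If $\sigma_G=\bar u<5t$, the batch is executed untested. Otherwise it is tested in its random order.

The tasks are performed as a level schedule. This is possible online because $\sigma_G\ge t$.

**Theorem 8.** *With absolute constants in the $O$-notation,*
$$\mathbb E[\mathrm{cost}(\mathrm{LEARN}(\varepsilon))]\le(R^*+O(\varepsilon))\,\mathrm{OPT}+O(\varepsilon^{-9})\,t_{\max}.$$

*Proof.* Rounding increases $\mathrm{OPT}$ and $t_{\max}$ by a factor of at most $1+\varepsilon$, and real tasks are no longer than rounded ones. So we work with the rounded instance and bound the sum in (10). A job with $u_j\le t_j$ has $e_j\ge0$ and $N_j=0$, so its term is at most 0.

Fix a class $G$ with parameters $(t,\bar u)$, and let $X(t)=\sum_k\min\{p_k^*,t\}$. Jobs of $G$ have $p_j^*\ge t$, so $X(t)\ge t$. Every job satisfies $\kappa_k\le5p_k^*$. Hence
$$W(\sigma)\le8X(t)\qquad\text{for }\sigma\le5t.$$

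**The sample.** Here $0\le e_j\le t$. By (8), each term is at most $W(t)\le8X(t)$.

**The batch.** Write $\sigma=\sigma_G$ and
$$\bar e=t-\frac1M\sum_{i\in\text{sample}}(\sigma-p_i)^+\ge0.$$
For every batch job we have $\bar e\,(N_j-\lambda W(\sigma)/t)\le0$, for one of three reasons:

- If $\sigma<\bar u$, then $\bar e=0$.
- If $\sigma=\bar u<5t$, then $N_j=0$.
- If $\sigma=5t$, then $N_j\le W(\sigma)/(5t)$ by (8), and $\lambda>1/5$.

Let $Y$ be the largest absolute value of a prefix sum of $e_j-\bar e$ along the batch. The numbers $N_j$ are non-increasing along the batch. By summation by parts and (8), the batch contributes at most
$$Y\Bigl(\frac{W(\sigma)}\sigma+\frac{\lambda W(\sigma)}t\Bigr)\le\frac{16\,Y X(t)}t.$$

To bound $Y$, let $\pi(r)$ be the fraction of jobs of $G$ with $p_j\le r$. For a block $B$ of $M$ fixed positions in the random order, put
$$Z_B=\int_0^{5t}\Bigl|\,|\{j\in B:p_j\le r\}|-M\pi(r)\Bigr|\,dr.$$
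The count is hypergeometric with variance at most $M/4$, so $\mathbb EZ_B\le\frac52t\sqrt M$. Since $(\sigma-p)^+=\int_0^\sigma\mathbf 1[p\le r]\,dr$, we have, whatever the value of $\sigma$,
$$\Bigl|\sum_{j\in B}(e_j-\bar e)\Bigr|\le Z_B+Z_{\text{sample}}.$$
Cut the batch into consecutive blocks of $M$ jobs. A prefix consists of full blocks and fewer than $M$ further jobs, each with $|e_j-\bar e|\le5t$. Summing over all full blocks gives $\mathbb EY\le5t(\varepsilon|G|+M)$. So the expected contribution of the whole class is at most
$$88\,X(t)\,(\varepsilon|G|+M).$$

**Summing over classes.** Write $t_G$ for the testing time of class $G$. First,
$$\sum_G|G|\,X(t_G)\le\sum_{j,k}\min\{p_j^*,p_k^*\}\le2\,\mathrm{OPT}.$$
Next let $n(r)=|\{k:p_k^*>r\}|$. Then $X(t)=\int_0^tn(r)\,dr$ and $\int_0^\infty n(r)^2\,dr\le2\,\mathrm{OPT}$. By Cauchy–Schwarz, $X(t)\le\sqrt{2t\,\mathrm{OPT}}$.

There are $O(1/\varepsilon)$ classes for each testing time, and the testing times are powers of $1+\varepsilon$. Hence $\sum_G\sqrt{t_G}=O(\varepsilon^{-2})\sqrt{t_{\max}}$. The expected sum in (10) is therefore at most
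$$O\bigl(\varepsilon\,\mathrm{OPT}+\varepsilon^{-4}\sqrt{t_{\max}\mathrm{OPT}}\bigr)=O\bigl(\varepsilon\,\mathrm{OPT}+\varepsilon^{-9}t_{\max}\bigr).\qquad∎$$

### 4.3 Tightness of our analysis

As in the lower bound of Dürr et al. [6], we make every test break even. The additional ingredient is a spread of testing times, which lowers the optimum without helping the algorithm.

**Theorem 9.** *No randomized algorithm is $R$-competitive for any $R<R^*$, even asymptotically and even if all upper limits are equal. Hence $R^*$ is the infimum of the achievable asymptotic ratios.*

*Proof.* Take $n$ independent jobs with $u_j=1$. Draw $t_j$ from the density $2a^2/t^4$ on $[a,\frac12]$, whose total mass is $(2-16a^3)/(3a)=1$. Given $t_j$, let $p_j=0$ with probability $t_j$, and $p_j=1$ otherwise. Then $\Pr[p_j^*>r]=f(r)$ for $0\le r<1$, so (1) gives
$$\mathbb E[\mathrm{OPT}]=2an+\binom n2\frac1{R^*}.$$

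Fix a deterministic algorithm, and define $N_j$ and $N_j'$ as in Section 4.2. The tasks of $j$ cost at least
$$N_j'+(t_j-\mathbf 1[p_j=0])N_j.$$
This is an equality unless $j$ is tested and $p_j=0$. In that case it follows from $N_j'\le N_j$.

The value $N_j$ is determined without seeing $p_j$. Given the testing times, it is therefore independent of $p_j$, and the second term has mean zero. The numbers $N_j'$ are a permutation of $1,\dots,n$, so the expected cost is at least $n(n+1)/2$.

By averaging, the same holds for randomized algorithms. Since $t_{\max}\le\frac12$, letting $n\to\infty$ gives $R\ge R^*$. The last statement follows with Theorem 8. ∎

## 5 Extension to multiple machines

Now let there be $m$ identical machines, and let job $j$ have a known weight $\omega_j>0$. The cost is the weighted sum of completion times. Put
$$S=\sum_j\omega_jp_j^*,\qquad P=\sum_{j<k}\min\{\omega_kp_j^*,\ \omega_jp_k^*\}.$$
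Clearly $\mathrm{OPT}\ge S$. Preemption does not lower the offline optimum [12], so the bound of Eastman, Even and Isaacs [7] applies:
$$\mathrm{OPT}\ge\frac Pm+\frac{m+1}{2m}S.$$

Following the random assignment technique of [14], send each job independently to a uniformly random machine. On each machine run UNIFORM, with all keys of job $j$ divided by $\omega_j$.

**Theorem 10.** *This algorithm is $\sqrt3$-competitive for $m=1$. For $m\ge2$ its ratio is at most $\sqrt3+\frac12-\frac{\sqrt3}{2m}<2.2321$.*

*Proof.* On each machine, the order of tasks is that of UNIFORM on the scaled jobs $(t_j,u_j,p_j)/\omega_j$. For two jobs on the same machine, $\omega_kc(j,k)+\omega_jc(k,j)$ equals $\omega_j\omega_k$ times the pair term of the scaled jobs. Two jobs share a machine with probability $1/m$. By Theorem 6,
$$\mathbb E[\mathrm{cost}]\le(1+\gamma)S+\frac{\sqrt3}mP\le\sqrt3\,\mathrm{OPT}+\Bigl(\frac12-\frac{\sqrt3}{2m}\Bigr)S.$$
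The last coefficient is negative for $m=1$. For $m\ge2$ it is positive, and we use $S\le\mathrm{OPT}$. ∎

## 6 Conclusion

Amortizing across pairs of jobs brings the deterministic ratio of SUP below 2 and identifies $R^*\approx1.6304$ as the optimal asymptotic randomized ratio.

Two gaps remain on a single machine. Without an additive term, the randomized ratio lies in $[R^*,\sqrt3]$, and our proof of Theorem 8 needs that term to pay for sampling. The deterministic ratio lies in $[1.8667,1.998]$. The constants of Section 3 were chosen so that the proof can be checked by hand, and we do not expect $1.998$ to be optimal.
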